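\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Lefschetz property for complex reflection groups]{The strong Lefschetz property for coinvariant rings of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coinvariant ring of every finite complex reflection group has the strong Lefschetz property. This was known for real groups, and for all but five of the irreducible complex groups. The main new tool is a criterion that tests the Lefschetz property of a relative coinvariant ring on the orbit of a single regular vector.
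\end{abstract}
\maketitle

\section{Introduction}
Let $W\subset GL(V)$ be a finite group generated by complex reflections and let $S=\C[V]$. The \emph{coinvariant ring} $S_W$ is the quotient of $S$ by the ideal generated by the homogeneous invariants of positive degree. A graded Artinian algebra $A=\bigoplus_{i=0}^rA^i$ with $A^r\neq0$ has the \emph{strong Lefschetz property} if some $l\in A^1$ induces isomorphisms $l^{r-2i}\colon A^i\to A^{r-i}$ for $0\le i\le r/2$. Such an $l$ is a \emph{Lefschetz element}.

Our main result is the following.
\begin{theorem}\label{thm:main}
The coinvariant ring of every finite complex reflection group has the strong Lefschetz property.
\end{theorem}

For Weyl groups this is the hard Lefschetz theorem for flag varieties. The other real groups were treated in \cite{MNW} and \cite{NW}. McDaniel \cite{McD} gave an elementary proof for all real groups and asked about complex ones, and Elias and Williamson \cite{EW} later established the Hodge--Riemann relations in the real case. The strongest earlier result that we know of is reported by Wachi \cite{Wa} (see also \cite[Chapter 8]{book}): the property holds for every irreducible complex reflection group apart from five primitive ones. What is new in Theorem \ref{thm:main} is therefore the treatment of the large non-real groups $G_{29}$, $G_{31}$, $G_{32}$, $G_{33}$ and $G_{34}$. The last of these has a coinvariant ring of dimension $39\,191\,040$. The smaller non-real groups take little extra space, so we include them and do not rely on \cite{Wa}.

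Like McDaniel, we pass from $W$ to a maximal parabolic subgroup $W'$ and study the ring $B$ of relative coinvariants. Two difficulties arise. The first is that $B$ need not have the strong Lefschetz property \cite{MCIM}. We get around this with the central simple modules of Harima and Watanabe \cite{HW}. The second is that we have no Schubert calculus with which to compute in $B$. In its place we use a finite set of points.

\begin{theorem}\label{thm:points}
Let $R=\C[z,c_1,\dots,c_{n-1}]$ be a positively graded polynomial ring with $\deg z=1$. Let $B=R/(f_1,\dots,f_n)$ be a graded Artinian complete intersection of socle degree $r$, and put $h=\deg f_n$. Let $X$ be the set of solutions of $z=1$, $f_1=\dots=f_{n-1}=0$. Assume that
\begin{enumerate}
\item[(i)] $R/(z,f_1,\dots,f_{n-1})$ is Artinian, and
\item[(ii)] $\delta=\det(\partial f_i/\partial c_j)_{i,j<n}$ has no zero on $X$.
\end{enumerate}
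Define functions $\nu=1/\delta$ and $\mu=1/f_n$ on $X$, and let $F_k$ be the image of $R^k$ in $\C^X$. If the two bilinear forms
\[
(\phi,\psi)_\pm=\sum_{X}\nu\,\mu^{\pm1}\phi\,\psi
\]
are non-degenerate on $F_k$ for $0\le 2k\le r-h$, then $z$ is a Lefschetz element for $B$.
\end{theorem}

For a reflection group, $X$ comes from the orbit of one of Springer's regular eigenvectors. In type $G_{34}$ it has $18$ points, and Theorem \ref{thm:points} leaves only two $8\times8$ matrices to examine. We do this modulo a prime and print all of the data. Smaller calculations of the same kind handle $G_{27}$ and $G_{31}$. No other group needs a numerical calculation. In particular, $G_{32}$ turns out to pose the same problem as $E_8$.

Section 2 recalls central simple modules and proves Theorem \ref{thm:points}. Section 3 adapts both tools to reflection groups. Section 4 goes through the non-real groups, Section 5 assembles the proof of Theorem \ref{thm:main}, and Section 6 discusses its limits.

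\section{Lefschetz Modules and the Proof of Theorem \ref{thm:points}}
All algebras are graded and defined over $\C$. A finite-dimensional graded module with lowest degree $a$ and highest degree $b$ is \emph{Lefschetz} if some element $l$ of degree one induces isomorphisms from degree $a+i$ to degree $b-i$ by multiplication by $l^{b-a-2i}$, for $0\le i\le(b-a)/2$. Its \emph{center} is $(a+b)/2$. The condition on $l$ is Zariski open, so a direct sum of Lefschetz modules with a common center is Lefschetz. We identify modules that differ by a shift when the shift does not matter.

\subsection{Central simple modules}
Let $A$ be an Artinian Gorenstein algebra of socle degree $r$, and let $z\in A^1$. The \emph{central simple modules} of $A$ with respect to $z$ are the non-zero modules among
\[
U_i(A)=\frac{(0:z^i)+(z)}{(0:z^{i-1})+(z)},\qquad i\ge1 .
\]
They are subquotients of $A/(z)$, and $U_i(A)$ has as a basis the generators of the Jordan blocks of $z$ of size $i$. Poincar\'e duality in $A$ gives a perfect pairing $(\phi,\psi)\mapsto z^{i-1}\phi\psi\in A^r$ on $U_i(A)$. Hence the Hilbert function of $U_i(A)$ is symmetric about $(r-i+1)/2$, and if $U_i(A)$ is cyclic then it is a Gorenstein quotient of $A/(z)$.

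We use two known results.
\begin{proposition}[{\cite{HW}}]\label{prop:HW}
Let $A$ be an Artinian Gorenstein algebra generated in degree one. If all central simple modules of $A$ with respect to some $z\in A^1$ are Lefschetz, then so is $A$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 4.4]{HMNW}}]\label{prop:two}
Every graded Artinian Gorenstein quotient of the standard graded ring $\C[x,y]$ is Lefschetz.
\end{proposition}

Central simple modules are easy to find in two situations. If $A/(z)$ is generated as an algebra by one homogeneous element $t$, then each of them has the form $\C[t]/(t^j)$. The other situation is the following.

\begin{lemma}\label{lem:link}
Let $B=R/(z^ky,f_2,\dots,f_n)$ be an Artinian complete intersection, where $k\ge1$ and $\deg y>0$. The central simple modules of $B$ are the cyclic module $U_k(B)=y\cdot B/(z)$ and the central simple modules of $B/(y)$.
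\end{lemma}
\begin{proof}
Since $z$ is a non-zero-divisor on $R/(f_2,\dots,f_n)$, we have $(0:z^j)=(z^{k-j}y)$ in $B$ for $0\le j\le k$. This gives $U_j(B)=0$ for $j<k$, the formula for $U_k(B)$, and $U_{k+i}(B)=U_i(B/(y))$ for $i\ge1$.
\end{proof}

\subsection{Complete intersections and points}
Keep the notation of Theorem \ref{thm:points} and assume (i) and (ii). Put $C=R/(f_1,\dots,f_{n-1})$, and let $F_k=0$ for $k<0$. By (i), $z$ is a non-zero-divisor on $C$. By (ii), $C/(z-1)=\C^X$. Hence restriction to $X$ is an isomorphism $C^k\to F_k$ for every $k$. Note that $F_k\subseteq F_{k+1}$ and that
\begin{equation}\label{eq:count}
|X|=\dim C/(z)=\prod_{i<n}\deg f_i\Big/\prod_{j<n}\deg c_j .
\end{equation}

\begin{lemma}\label{lem:flags}
If $\mu F_k\cap F_{r-h-k}=0$ for $0\le k\le r/2$, then $z$ is a Lefschetz element for $B$. The converse holds when $r<2h$.
\end{lemma}
\begin{proof}
Let $\phi\in C^k$. Then $z^{r-2k}\phi$ vanishes in $B$ if and only if $z^{r-2k}\phi=f_n\psi$ for some $\psi\in C^{r-h-k}$. On $X$ this equation reads $\mu\phi=\psi$. So the hypothesis makes $z^{r-2k}\colon B^k\to B^{r-k}$ injective, and the two spaces have the same dimension. If $r<2h$, then $B^k=C^k$ for $k\le r/2$, which gives the converse.
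\end{proof}

\begin{lemma}\label{lem:EJ}
We have $\sum_X\nu\phi=0$ for all $\phi\in F_{r-h}$.
\end{lemma}
\begin{proof}
This is a weighted form of the Euler--Jacobi formula. Let $d_i=\deg f_i$ and $w_j=\deg c_j$, so that $r-h=\sum_{i<n}d_i-\sum_jw_j-1$. After adding a multiple of $z^{w_j}$ to each $c_j$, we may assume that no $c_j$ vanishes on $X$. Substitute $z=1$ and $c_j=y_j^{w_j}$ in $f_1,\dots,f_{n-1}$. The result is a system of degrees $d_i$ with simple zeros and with no zeros at infinity. Its Jacobian is $\delta\prod w_jy_j^{w_j-1}$, and it has $\prod w_j$ zeros over each point of $X$. The polynomial $\phi\prod y_j^{w_j-1}$ has degree less than $\sum_{i<n}(d_i-1)$. By the classical formula \cite[Chapter 5, \S2]{GH}, its values divided by the Jacobian sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $k+k'=r-h$ and suppose that $\mu\phi=\psi$ with $\phi\in F_k$ and $\psi\in F_{k'}$. For $\phi'\in F_k$ and $\psi'\in F_{k'}$, Lemma \ref{lem:EJ} gives
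\[
(\phi,\phi')_+=\sum_X\nu\psi\phi'=0,\qquad(\psi,\psi')_-=\sum_X\nu\phi\psi'=0 .
\]
One of $k,k'$ is at most $(r-h)/2$, so one of $\phi,\psi$ is zero. Then both are zero, and Lemma \ref{lem:flags} applies.
\end{proof}

Multiplying $\nu$ or $\mu$ by a non-zero constant changes none of these statements, and we do so freely.

\section{Complex Reflection Groups and Coinvariant Rings}
We use the Shephard--Todd numbering \cite{ST}. General facts about reflection groups can be found in \cite{LT}, and tables of parabolic subgroups in \cite[Appendix C]{OT}.

\subsection{Relative coinvariants}
Let $W'$ be a reflection group on a space $V'$. Put $S'=\C[V']$ and $R'=(S')^{W'}$. Then $R'$ is a polynomial ring and $S'$ is free over it. For a graded $R'$-module $U$ write $\wh U=U\otimes_{R'}S'$.

\begin{lemma}\label{lem:base}
Let $B=R'[z]/(f_1,\dots,f_n)$ be an Artinian complete intersection with $\deg z=1$, and let $A=S'[z]/(f_1,\dots,f_n)$. Then $A$ is Lefschetz in each of the following cases.
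\begin{enumerate}
\item[(a)] $\wh U$ is Lefschetz for every central simple module $U$ of $B$.
\item[(b)] $\dim V'=2$ and every central simple module of $B$ is cyclic.
\item[(c)] $z$ is a Lefschetz element for $B$, and $S'_{W'}$ is Lefschetz.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $A=\wh B$ is a complete intersection generated in degree one. By flatness $U_i(A)=\wh{U_i(B)}$, so (a) is Proposition \ref{prop:HW}. In case (b) each $\wh U$ is a Gorenstein quotient of $\C[x,y]$, and Proposition \ref{prop:two} applies. In case (c) each $U$ lies in a single degree, so $\wh U$ is a sum of copies of $S'_{W'}$, all with the same shift.
\end{proof}

Part (c) is a special case of McDaniel's theorem on free extensions \cite[Theorem 2]{McD}.

Now let $W\subset GL(V)$ be a reflection group with basic invariants $f_1,\dots,f_n$, listed by increasing degree. Let $z$ be a non-zero linear form and let $W'$ be its stabilizer. By Steinberg's theorem $W'$ is a reflection group on $V'=\ker z$. A $W$-invariant Hermitian form gives $S=S'[z]$ and $R:=S^{W'}=R'[z]$. In Lemma \ref{lem:base} we then have $A=S_W$, and $B=R/(f_1,\dots,f_n)$ is the \emph{relative coinvariant ring}. It has dimension $[W:W']$. Table \ref{tab:groups} lists the subgroups that we use.

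\begin{table}[ht]
\begin{tabular}{|c|l|c|l|}
\hline
$W$ & degrees & $W'$ & degrees\\
\hline
$G_{24}$ & $4,6,14$ & $B_2$ & $2,4$\\
$G_{25}$ & $6,9,12$ & $G_4$ & $4,6$\\
$G_{26}$ & $6,12,18$ & $G_4$ & $4,6$\\
$G_{27}$ & $6,12,30$ & $B_2$ & $2,4$\\
$G_{29}$ & $4,8,12,20$ & $G(4,4,3)$ & $3,4,8$\\
$G_{31}$ & $8,12,20,24$ & $G(4,2,3)$ & $4,6,8$\\
$G_{32}$ & $12,18,24,30$ & $G_{25}$ & $6,9,12$\\
$G_{33}$ & $4,6,10,12,18$ & $G(3,3,4)$ & $3,4,6,9$\\
$G_{34}$ & $6,12,18,24,30,42$ & $G_{33}$ & $4,6,10,12,18$\\
\hline
\end{tabular}
\medskip
\caption{the non-real primitive groups of rank at least three}\label{tab:groups}
\end{table}

\subsection{Regular vectors}
A vector is \emph{regular} if it lies on no reflecting hyperplane. Let $J$ and $J'$ be the Jacobians of the basic invariants of $W$ and of $W'$. The polynomial $J$ is the product of the equations of the reflecting hyperplanes, each taken once for every reflection that fixes it. By the chain rule, $\bar J=J/J'$ is the Jacobian of $f_1,\dots,f_n$ with respect to the generators of $R$. It has degree $r$ and vanishes at no regular vector.

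\begin{lemma}\label{lem:regular}
Let $W$ be $G_{27}$, $G_{32}$, $G_{33}$, $G_{34}$ or $E_8$, and let $h=\deg f_n$. Then every non-zero common zero $u\in V$ of $f_1,\dots,f_{n-1}$ is regular.

If moreover $z$ has no zero on $Wu$, then hypotheses \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:points} hold. The set $X$ consists of the $W'$-orbits of the vectors $wu/z(wu)$ with $w\in W$, and $|X|=[W:W']/h$. At such a point $\phi\in R^k$ has the value $\phi(wu)/z(wu)^k$, and up to constant factors
\begin{equation}\label{eq:weights}
\mu=z(wu)^h,\qquad \nu=z(wu)^{r-h}/\bar J(wu).
\end{equation}
\end{lemma}
\begin{proof}
Each of these groups has an element with a regular eigenvector whose eigenvalue has order $h$ \cite{Sp}, \cite[Chapter 11]{LT}. The invariants $f_1,\dots,f_{n-1}$ have degree less than $h$, so they vanish at this vector. Their common zeros are the preimage of the last coordinate axis of $V/W=\C^n$, and so form a single $W$-orbit of lines. This proves the first statement, hypothesis (i) and the description of $X$. Euler's identity gives $z\bar J=\pm hf_n\delta$ wherever $f_1,\dots,f_{n-1}$ vanish. Now (ii) follows, and so does \eqref{eq:weights}, because $f_n$ is constant on $Wu$. The size of $X$ is given by \eqref{eq:count}.
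\end{proof}

\section{Lefschetz properties}
When a positive integer $m$ and variables $x_1,\dots,x_n$ are fixed, we write $e_i$ for the $i$th elementary symmetric function of $x_1^m,\dots,x_n^m$, and $\pi=x_1\cdots x_n$. The basic invariants of $G(m,p,n)$ are $e_1,\dots,e_{n-1}$ and $\pi^{m/p}$. Primes denote the same functions of $x_1,\dots,x_{n-1}$.

\subsection{Groups for which $B/(z)$ has one generator}
The first two propositions are known \cite{Wa}, at least where they concern coinvariant rings.

\begin{proposition}\label{prop:imprim}
For $1\le k\le m$, the algebra
\[
D(m,n,k)=\C[x_1,\dots,x_n]/(e_1,\dots,e_{n-1},\pi^k)
\]
is Lefschetz. In particular, so is the coinvariant ring of $G(m,p,n)$.
\end{proposition}
\begin{proof}
The case $n=1$ is clear. For $n>1$ take $z=x_n$ and $W'=G(m,m,n-1)$. Then $B/(z)=R'/(e_1',\dots,e_{n-2}',(\pi')^m)$ is generated by $\pi'$. So each $\wh U$ is some $D(m,n-1,j)$ with $j\le m$, and we conclude by induction and Lemma \ref{lem:base}(a).
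\end{proof}

\begin{proposition}\label{prop:rank3}
The coinvariant rings of $G_{24}$, $G_{25}$ and $G_{26}$ are Lefschetz.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:base}(b) it is enough to show that $f_1|_{V'}$ is a basic invariant of $W'$, since then $B/(z)$ has one generator. For $G_{25}$ and $G_{26}$ the sextic $f_1$ is irreducible, so its restriction is a non-zero sextic invariant of $G_4$, which is basic. For $G_{24}$ the hyperplane $V'$ is reflecting, so $f_1$ is even in $z$. If $f_1|_{V'}$ were a multiple of the square of the quadratic invariant of $B_2$, then the curve $f_1=0$ would be singular. But it is Klein's quartic, which is smooth.
\end{proof}

For $G_{29}$ and $G_{31}$ we use Maschke's quartics \cite{Ma}. Take $m=n=4$, and let
\[
\psi_1=x_1^2x_2^2+x_3^2x_4^2,\qquad\psi_2=x_1^2x_3^2+x_2^2x_4^2,\qquad\psi_3=x_1^2x_4^2+x_2^2x_3^2 .
\]
Let $\Phi_1,\dots,\Phi_4$ be the forms $e_1+6(\pm\psi_1\pm\psi_2\pm\psi_3)$ with an odd number of minus signs, and let $\Phi_5=-2e_1-24\pi$ and $\Phi_6=-2e_1+24\pi$. The group $G_{31}$ is generated by $G(4,2,4)$ and the orthogonal reflection in $x_1+x_2+x_3+x_4=0$. It permutes the six forms $\Phi_i$, and the stabilizer of $\Phi_6$ is $G_{29}$. In both groups the stabilizer of $z=x_4$ is the one in Table \ref{tab:groups}. Expanding, we find
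\begin{equation}\label{eq:maschke}
\begin{aligned}
\textstyle\sum\Phi_i^2&=12\,(e_1^2+12e_2+168\pi^2),\\
\textstyle\sum\Phi_i^3&=-12\,(e_1^3-36e_1e_2+792e_1\pi^2+432e_3).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:29}
The coinvariant ring of $G_{29}$ is Lefschetz.
\end{proposition}
\begin{proof}
Modulo $z$, the invariants $\Phi_6$, $\sum\Phi_i^2$ and $\sum\Phi_i^3$ generate the ideal $(e_1',e_2',(\pi')^4)$. So each $\wh U$ is some $D(4,3,j)$ with $j\le4$. Apply Proposition \ref{prop:imprim} and Lemma \ref{lem:base}(a).
\end{proof}

\subsection{The group $G_{33}$}
Throughout this subsection $m=3$ and $t=e_1$. We need two auxiliary families of complete intersections.

\begin{lemma}\label{lem:three}
Let $\alpha,\beta\in\C$ with $\beta\ne0$, let $k\in\{1,2\}$, and let $j\ge1$. The quotients of $\C[x_1,x_2,x_3]$ by the ideals
\[
(e_2-\alpha t^2,\ \pi^k,\ t^j)\qquad\text{and}\qquad(e_2-\alpha t^2,\ \pi^3-\beta t^3,\ t\pi^2)
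\]
are Lefschetz.
\end{lemma}
\begin{proof}
Take $z=x_3$ and $W'=G(3,3,2)$, and put $q=x_1x_2$. Then $R'[z]=\C[z,t,q]$ and $\pi=zq$. Also $e_2-\alpha t^2=q^3-Q$, where $Q=z^6-tz^3+\alpha t^2$.

For the first ideal, apply Lemma \ref{lem:link} to the relation $z^kq^k$. The remaining central simple modules are those of
\[
B/(q^k)=\C[q]/(q^k)\otimes\C[z,t]/(Q,t^j).
\]
They have the form $\C[q,t]/(q^k,t^i)$, so Lemma \ref{lem:base}(b) applies.

For the second ideal, $B=\C[z,t,q]/(q^3-Q,P,z^2tq^2)$ with $P=z^3Q-\beta t^3$. By Lemma \ref{lem:link} and Proposition \ref{prop:two}, it is enough to show that $\wh U$ is Lefschetz for each central simple module $U$ of $\bar B=B/(tq^2)$. As a $\C[z,t]$-module,
\[
\bar B=M\oplus qM\oplus q^2\,\C[z]/(z^9),\qquad\text{where } M=\C[z,t]/(P,tQ).
\]
Here $M$ is a complete intersection of socle degree $14$, and $M/(z)=\C[t]/(t^3)$. For $i\ne9$ the module $U_i(\bar B)=U_i(M)\oplus qU_i(M)$ is therefore cyclic. For $i=9$ there is a further summand $\C q^2$. The module $U_9(M)$ is symmetric about degree $3$, so it is $0$, $\C[t]/(t^3)$ or $\C t$. In the first two cases $U_9(\bar B)$ is cyclic. In the third it has a basis $t,q^2,qt$ in degrees $3,4,5$. Since $q$ and $t$ have degrees $2$ and $3$, it is then the direct sum of the cyclic modules $\C t+\C qt$ and $\C q^2$. Both are Gorenstein and have center $4$. In all cases $\wh U$ is a direct sum of Gorenstein quotients of $\C[x_1,x_2]$ with a common center, and so it is Lefschetz.
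\end{proof}

\begin{lemma}\label{lem:four}
For $\alpha,\beta\in\C$ and $1\le j\le4$, the algebra
\[
\C[x_1,\dots,x_4]/(\pi,\ e_2-\alpha t^2,\ e_3-\beta t^3,\ t^j)
\]
is Lefschetz.
\end{lemma}
\begin{proof}
If $j\le3$ we may assume that $\beta=0$. Take $z=x_4$ and $W'=G(3,3,3)$, and put $y=x_1x_2x_3$, so that $\pi=zy$. Then $B/(z)=\C[t,y]/(y^3-\beta t^3,t^j)$, with $e_2'$ acting as $\alpha t^2$. By Lemma \ref{lem:link}, the module $U_1(B)=y\cdot B/(z)$ is
\[
\C[t,y]/(y^2,t^j)\ \text{ if }\beta=0,\qquad \C[t,y]/(y^3-\beta t^3,ty^2)\ \text{ if }\beta\ne0 .
\]
For the second formula, note that $(y^3-\beta t^3,t^4)=(y^3-\beta t^3,ty^3)$. The other central simple modules are subquotients of $B/(z,y)$, so they have the form $\C[t,y]/(y,t^i)$. Thus each $\wh U$ is one of the algebras of Lemma \ref{lem:three}, and Lemma \ref{lem:base}(a) applies.
\end{proof}

\begin{proposition}\label{prop:33}
The coinvariant ring of $G_{33}$ is Lefschetz.
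\end{proposition}
\begin{proof}
With $W'=G(3,3,4)$ we have $R=\C[z,t,\pi,e_2,e_3]$, where the generators have degrees $1,3,4,6,9$. The invariants $f_1,\dots,f_4$ have degrees $4,6,10,12$. So they vanish at the point where $e_3=1$ and the other generators are zero. By Lemma \ref{lem:regular}, $\bar J$ is non-zero at this point. An entry of the Jacobian matrix can be non-zero there only if its degree is a multiple of $9$. It follows that $f_1,f_2,f_3,f_4$ contain the monomials $\pi$, $e_2$, $ze_3$, $te_3$ respectively.

Use $f_1$ and $f_2$ to eliminate $\pi$ and $e_2$. Modulo $z$ they give $\pi\equiv0$ and $e_2\equiv\alpha t^2$ for some $\alpha$. In $\C[z,t,e_3]$ every form of degree $10$ is divisible by $z$. So after scaling,
\[
f_3=zy,\qquad y\equiv e_3-\beta_1t^3,\qquad f_4\equiv t(e_3-\beta_2t^3)\pmod z .
\]
We claim that $\beta_1\ne\beta_2$. Otherwise $(z,t,e_3)=(0,1,\beta_1)$ would be a common zero of $f_1,\dots,f_4$ at which $d(zy)=0$. Then $\bar J$ would vanish there, contrary to Lemma \ref{lem:regular}. Hence $B/(z,y)=\C[t]/(t^4)$.

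The ring $B/(z)=\C[t,e_3]/(f_4,f_5)$ has Hilbert series $(1+T^3+T^6+T^9)(1+T^9)$. So the cyclic Gorenstein module $U_1(B)=y\cdot B/(z)$ has Hilbert series $T^9(1+T^3+T^6+T^9)$. Its middle two components are spanned by $ty$ and $t^2y$, so $t^3y\neq0$ in it by duality. Hence $U_1(B)\cong\C[t]/(t^4)$. By Lemma \ref{lem:link}, every central simple module of $B$ now has the form $\C[t]/(t^j)$ with $j\le4$. On it $\pi$, $e_2$, $e_3$ act as $0$, $\alpha t^2$, $\beta t^3$ for some $\beta$. Lemmas \ref{lem:four} and \ref{lem:base}(a) complete the proof.
\end{proof}

\subsection{The group $G_{32}$}
\begin{proposition}\label{prop:32}
For $W=G_{32}$ and $W'=G_{25}$, the form $z$ is a Lefschetz element for $B$.
\end{proposition}
\begin{proof}
Let $\wt W$ be the Weyl group of type $E_8$, and mark the objects attached to it with a tilde. Let $c$ be a Coxeter element, and let $u$ be a regular eigenvector of $c$ whose eigenvalue has order $30$. Let $V$ be the eigenspace of $c^{10}$ that contains $u$. By \cite{Sp}, the centralizer $W$ of $c^{10}$ acts on $V$ as $G_{32}$, and the basic invariants of $\wt W$ of degrees $12,18,24,30$ restrict to basic invariants of $W$.

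Let $\wt z$ be a root, regarded as a linear form. Its stabilizer $\wt W'$ has type $E_7$. Put $z=\wt z|_V$. A real linear form is determined by its restriction to $V$, so the stabilizer of $z$ is $W'=W\cap\wt W'$. Proper parabolic subgroups of $G_{32}$ have index at least $240$, with equality only for $G_{25}$. As there are $240$ roots, $W'=G_{25}$ and $\wt W=\wt W'W$.

Lemma \ref{lem:regular} applies to both groups, since no root vanishes at $u$. The natural map $X\to\wt X$ is onto, and both sets have $240/30=8$ points, so we may identify them. Then $\mu=\wt\mu$ by \eqref{eq:weights}, and restriction of polynomials gives $\wt F_k\subseteq F_k$. The Hilbert series of $C$ and $\wt C$ are
\[
\frac{(1+T^9)(1+T^6+T^{12}+T^{18})}{1-T}\qquad\text{and}\qquad\frac{(1+T^{10})(1+T^6+T^{12}+T^{18})}{1-T}.
\]
So $\dim F_k$ and $\dim\wt F_k$ increase by one at
\[
k=0,6,9,12,15,18,21,27\qquad\text{and}\qquad k=0,6,10,12,16,18,22,28
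\]
respectively. At the $i$th number of the second list both spaces have dimension $i$, so they are equal. Thus the two filtrations run through the same complete flag $0=L_0\subset L_1\subset\dots\subset L_8=\C^X$.

The socle degrees are $r=56$ and $\wt r=57$, both less than $2h=60$. The two lists also show that
\[
\dim F_k+\dim F_{26-k}=8=\dim\wt F_k+\dim\wt F_{27-k}.
\]
By Lemma \ref{lem:flags}, the Lefschetz property of $z$ on $B$ and that of $\wt z$ on $\wt B$ are both equivalent to
\[
\mu L_i\cap L_{8-i}=0\qquad(1\le i\le8).
\]
Finally, $\wt B$ is the cohomology ring of a partial flag variety of type $E_8$, and $\wt z$ spans $\wt B^1$. So $\wt z$ is a Lefschetz element by the hard Lefschetz theorem, or by \cite[Section 4]{McD}.
\end{proof}

\subsection{The groups $G_{27}$, $G_{31}$ and $G_{34}$}
\begin{proposition}\label{prop:tables}
For $W=G_{27}$, $G_{31}$ or $G_{34}$, with $W'$ as in Table \ref{tab:groups}, the form $z$ is a Lefschetz element for $B$.
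\end{proposition}
\begin{proof}
In each case we check hypotheses (i) and (ii) of Theorem \ref{thm:points} and choose two homogeneous elements $a,b\in R$. We then compute the functions $a,b,\nu,\mu$ on $X$ modulo a prime over $p$. The parameters are as follows.
\[
\begin{array}{c|cccccc|l}
W&r&h&|X|&\deg a&\deg b&p&\text{monomials of degree}\le(r-h)/2\\
\hline
G_{27}&41&30&9&2&4&61&1,\ a,\ a^2,\ b\\
G_{31}&45&24&10&4&6&73&1,\ a,\ b,\ a^2,\ ab\\
G_{34}&81&42&18&4&10&127&1,\ a,\ a^2,\ b,\ a^3,\ ab,\ a^4,\ a^2b
\end{array}
\]
By Table \ref{tab:groups}, the Hilbert series of $C$ agrees with that of a polynomial ring on $z,a,b$ in degrees below $6$, $12$ and $24$ respectively. So for $2k\le r-h$, the dimension of $F_k$ is the number of listed monomials of degree at most $k$. It is therefore enough to show that the Gram matrices of $(\ ,\ )_+$ and $(\ ,\ )_-$ on the listed monomials have non-zero leading principal minors. This also shows that those monomials give bases of the spaces $F_k$.

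\medskip
\emph{Type $G_{34}$.} Let $V=\{x\in\C^7:\sum x_i=0\}$, with coordinates indexed by $\Z/7$, and let $\xi$ be a primitive sixth root of unity. On linear forms $\rho=\sum\rho_ix_i$ use the Hermitian product
\[
\langle\rho,\sigma\rangle=\sum\rho_i\bar\sigma_i-\tfrac17\Big(\sum\rho_i\Big)\Big(\sum\bar\sigma_i\Big).
\]
The \emph{roots} are the multiples by powers of $\xi$ of the $21+105$ forms
\[
x_i-x_j,\qquad x_i+\xi(x_j+x_k)\qquad(i,j,k\text{ distinct}).
\]
Since $|1+2\xi|^2=7$, they have norm $2$ and their products lie in $\Z[\xi]$. The reflections of order two in the roots therefore generate a finite irreducible group of rank six. It is defined over $\Q(\xi)$ and properly contains the symmetric group on seven letters. By the classification it is $G_{34}$, and we have listed all of its $126$ reflections. It is transitive on the $756$ roots. Let $z$ be a root, so that $W'=G_{33}$.

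Let $\zeta$ be a primitive seventh root of unity and let $u=(\zeta^i)_i$. This is an eigenvector of the cyclic shift, so $f_1,\dots,f_5$ vanish at $u$, their degrees being prime to $7$. Thus $u$ is regular and Lemma \ref{lem:regular} applies. The point of $X$ given by $wu$ depends only on the root $\rho=z\circ w$, taken up to scalars and cyclic shifts. So the $18$ points are represented by
\[
x_0-x_j\quad(1\le j\le3),\qquad x_0+\xi(x_j+x_k)\quad(1\le j<k\le6).
\]
We label them $j$ and $jk$. The product of two non-proportional roots is zero or a power of $\xi$, and $80$ roots $\sigma$ satisfy $\langle\sigma,\rho\rangle=1$. The reflecting hyperplanes that contribute to $\bar J(wu)$ are those of $\rho$ and of these $\sigma$. Hence \eqref{eq:weights} becomes
\[
\mu=\rho(u)^{42},\qquad\nu=\rho(u)^{38}\Big/\prod_{\langle\sigma,\rho\rangle=1}\sigma(u).
\]

Let $v$ be the vector dual to $z$. The derivatives $\partial_vf_1$ and $\partial_vf_2$ are $W'$-invariant. They change sign under the reflection in $z$, so they are divisible by $z$. Put $a=\partial_vf_1/z$ and $b=\partial_vf_2/z$. If $f$ is a basic invariant of degree $d\in\{6,12\}$, then $df$ is non-zero at the regular vector $u$. Invariance under the cyclic shift forces it to be proportional there to $\sum\zeta^{(d-1)i}\,dx_i$. Also $(\partial_vf)(wu)=(\partial_{w^{-1}v}f)(u)$, and $w^{-1}v$ is the projection of $(\bar\rho_i)_i$ to $V$. After scaling $f_1$ and $f_2$, the values of $a$ and $b$ on $X$ are therefore
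\[
a=\rho(u)^{-5}\sum_i\bar\rho_i\zeta^{5i},\qquad b=\rho(u)^{-11}\sum_i\bar\rho_i\zeta^{11i}.
\]
Reducing to $\F_{127}$ by $\zeta\mapsto2$, $\xi\mapsto20$, $\bar\xi\mapsto108$ gives Table \ref{tab:34}.

\begin{table}[ht]
\begin{tabular}{|c|rrrrrrrrr|}
\hline
$\rho$&1&2&3&12&13&14&15&16&23\\
\hline
$\rho(u)$&126&124&120&121&74&107&46&51&114\\
$a$&31&34&65&105&9&11&50&114&82\\
$b$&15&7&78&46&97&87&60&68&28\\
$\nu$&11&42&6&12&95&65&74&114&108\\
$\mu$&1&107&107&107&19&1&107&1&107\\
\hline\hline
$\rho$&24&25&26&34&35&36&45&46&56\\
\hline
$\rho(u)$&20&86&91&100&39&44&72&77&16\\
$a$&92&70&72&44&41&125&116&36&4\\
$b$&26&101&122&81&7&126&75&94&71\\
$\nu$&94&82&74&36&111&60&38&73&48\\
$\mu$&1&19&19&1&19&19&19&1&1\\
\hline
\end{tabular}
\medskip
\caption{the points of $X$ for $G_{34}$, modulo $127$}\label{tab:34}
\end{table}

\medskip
\emph{Type $G_{31}$.} We use the coordinates of \eqref{eq:maschke} and first simplify the presentation of $B$. Put $z=x_4$, $a=e_1/6$ and $b=(x_1x_2x_3)^2$. Then $R=\C[z,a,b,e_2]$ and $\pi^2=z^2b$. By \eqref{eq:maschke}, in $B$ we have
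\[
e_2=-3a^2-14z^2b,\qquad e_3=-2a^3-18az^2b .
\]
Substituting in the identity $z^{12}-e_1z^8+e_2z^4-e_3+b^2=0$ gives the relation
\[
g_1=z^{12}-6az^8-14bz^6-3a^2z^4+18abz^2+2a^3+b^2 .
\]
The complete symmetric functions of degrees $5$ and $6$ in $\Phi_5,\Phi_6$ lie in the ideal generated by the elementary symmetric functions of all six $\Phi_i$, so they vanish in $B$. Since $\Phi_5$ and $\Phi_6$ are $-12(a\pm2\pi)$, these two functions are non-zero multiples of
\begin{align*}
g_2&=a\,(3a^2+4z^2b)(a^2+12z^2b),\\
g_3&=7a^6+140a^4z^2b+336a^2z^4b^2+64z^6b^3 .
\end{align*}
The equations $g_2=g_3=0$ force $a=z^2b=0$, and then $g_1=0$ forces $z=b=0$. So $\C[z,a,b]/(g_1,g_2,g_3)$ is a complete intersection of dimension $12\cdot20\cdot24/(4\cdot6)=240$. It maps onto $B$, which has the same dimension, so the two rings are equal.

We apply Theorem \ref{thm:points} to this presentation, with
\[
\nu=1\Big/\det\frac{\partial(g_1,g_2)}{\partial(a,b)},\qquad\mu=-1/g_3 .
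\]
Hypothesis (i) is clear, and it implies that $X$ has $10$ points counted with multiplicity. Table \ref{tab:3127} lists ten simple solutions modulo $73$. By Hensel's lemma they are the reductions of ten simple points of $X$. So these are all of the points, and (ii) holds.

\medskip
\emph{Type $G_{27}$.} Put $\eta=(\sqrt5+\sqrt{-3})/2$, so that $\eta\bar\eta=2$. Let $W$ be generated by the signed permutations of three coordinates and by the reflection
\[
s(x)=x-\tfrac12(x_1+x_2+\eta x_3)\,(1,1,\bar\eta).
\]
The root vectors $(1,1,\bar\eta)$, $(2,0,0)$, $(\eta,\eta,0)$ and their signed permutations have norm $4$. The products of the first with the others, and of the others among themselves, are twice algebraic integers. The Hermitian form is totally definite, so $W$ is finite. Let $s'$ interchange $x_1$ and $x_3$. Then $ss'$ has order $5$, and the classification gives $W=G_{27}$.

Take $z=x_3$, $a=x_1^2+x_2^2$ and $b=x_1^2x_2^2$. Let $u=(u_1,u_2,u_3)$ be an eigenvector of $ss'$ whose eigenvalue has order $5$. Then $f_1(u)=f_2(u)=0$, and Lemma \ref{lem:regular} applies because $\ker z$ is a reflecting hyperplane. For $\det w=1$ we have $J(wu)=J(u)$, so \eqref{eq:weights} gives
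\[
\mu=z^{30},\qquad\nu=z^{11}x_1x_2(x_1^2-x_2^2),\qquad\text{evaluated at }wu .
\]
Reduce to $\F_{61}$ with $\eta\mapsto57$ and $\bar\eta\mapsto30$, and take the eigenvalue $20$. Then we may take
\[
u\equiv(14,1,17),\quad s(u_1,-u_2,u_3)\equiv(11,57,49),\quad s(u_1,u_3,u_2)\equiv(31,34,23).
\]
The cyclic permutations of these three vectors all have the form $wu$ with $\det w=1$. They give the nine distinct points of Table \ref{tab:3127}, and hence all of $X$.

\begin{table}[ht]
\begin{tabular}{|c|rrrrrrrrrr|}
\hline
\multicolumn{11}{|c|}{$G_{31}$, modulo $73$}\\
\hline
$a$&0&0&23&70&3&38&60&43&15&29\\
$b$&18&69&23&48&48&12&65&71&36&9\\
$\nu$&21&31&21&56&59&28&35&37&65&12\\
$\mu$&1&64&1&8&8&1&64&8&1&64\\
\hline\hline
\multicolumn{11}{|c|}{$G_{27}$, modulo $61$}\\
\hline
$z(wu)$&17&14&1&49&11&57&23&31&34&\\
$a$&22&27&58&9&23&28&7&30&32&\\
$b$&57&36&36&4&47&49&39&45&13&\\
$\nu$&29&25&52&4&57&52&56&33&58&\\
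$\mu$&$-1$&1&1&1&$-1$&1&$-1$&$-1$&1&\\
\hline
\end{tabular}
\medskip
\caption{the points of $X$ for $G_{31}$ and $G_{27}$}\label{tab:3127}
\end{table}

\medskip
\emph{The Gram matrices.} Their entries are the sums $m^\pm_{ij}=\sum_X\nu\mu^{\pm1}a^ib^j$. Table \ref{tab:gram} lists these sums, as computed from Tables \ref{tab:34} and \ref{tab:3127}. As a check on those two tables, the corresponding sums $\sum_X\nu a^ib^j$ are all zero, as Lemma \ref{lem:EJ} requires. Table \ref{tab:gram} also lists the pivots of Gaussian elimination without row exchanges, with the monomials in the order given above. The pivots are the ratios of consecutive leading principal minors. None of them is zero modulo $p$, so none of the minors is zero. Theorem \ref{thm:points} now gives the result.
\end{proof}

\begin{table}[ht]
\begin{tabular}{|c|l|l|l|}
\hline
&&sign $+$&sign $-$\\
\hline
$G_{34}$&$m_{i0}$&$23,63,21,94,12,63,67,6,19$&$30,96,108,45,20,94,15,120,70$\\
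&$m_{i1}$&$67,53,29,66,29,40,67$&$36,111,98,0,89,81,73$\\
&$m_{i2}$&$17,90,51,77,105$&$24,57,34,55,78$\\
&pivots&$23,119,67,121,87,42,108,73$&$30,4,37,108,52,89,74,89$\\
\hline
$G_{31}$&$m_{i0}$&$65,6,48,22,61$&$48,41,36,57,38$\\
&$m_{i1}$&$56,46,39,59$&$43,6,59,15$\\
&$m_{i2}$&$27,22,33$&$29,22,36$\\
&pivots&$65,16,8,57,31$&$48,39,45,13,55$\\
\hline
$G_{27}$&$m_{i0}$&$16,48,27,28,25$&the same, since $\mu^2\equiv1$\\
&$m_{i1}$&$41,33,7$&\\
&$m_{i2}$&$52$&\\
&pivots&$16,5,4,58$&\\
\hline
\end{tabular}
\medskip
\caption{the sums $m^\pm_{ij}$ for $i=0,1,2,\dots$ and the pivots, modulo $p$}\label{tab:gram}
\end{table}

\section{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The coinvariant ring of a product of reflection groups is the tensor product of the coinvariant rings of the factors. A tensor product of Lefschetz algebras is Lefschetz \cite[Section 2]{McD}, \cite{book}. So we may assume that $W$ is irreducible.

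If $W$ has rank at most two, apply Proposition \ref{prop:two}. If $W$ is the complexification of a real reflection group, apply \cite[Theorem 1]{McD}. If $W=G(m,p,n)$, apply Proposition \ref{prop:imprim}. By the classification \cite{ST}, only the nine groups of Table \ref{tab:groups} remain.

Propositions \ref{prop:rank3}, \ref{prop:29} and \ref{prop:33} cover $G_{24}$, $G_{25}$, $G_{26}$, $G_{29}$ and $G_{33}$. For $G_{27}$, $G_{31}$, $G_{32}$ and $G_{34}$, Propositions \ref{prop:32} and \ref{prop:tables} show that $z$ is a Lefschetz element for the relative coinvariant ring. The corresponding subgroups $W'$ are $B_2$, $G(4,2,3)$, $G_{25}$ and $G_{33}$, and we have already shown that their coinvariant rings are Lefschetz. Lemma \ref{lem:base}(c) finishes the proof.
\end{proof}

\section{Concluding Remarks}
Theorem \ref{thm:main} holds over every field of characteristic zero. Indeed, the group is defined over a finitely generated subfield, which embeds in $\C$, and the existence of a Lefschetz element is unaffected by extensions of infinite fields.

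The theorem does not extend to all finite groups. The diagonal matrices in $SL_3(\C)$ whose entries are cube roots of unity have coinvariant ring $\C[x,y,z]/(x^3,y^3,z^3,xyz)$, which fails even the weak Lefschetz property \cite{BK}. Nor does it extend to all relative coinvariant rings \cite{MCIM}. For instance, the ring $B$ for $G(3,3,4)\subset G_{33}$ has socle degree $27$, while $\dim B^9=5$ and $\dim B^{10}=4$. This is why central simple modules were needed for $G_{33}$.

It is conjectured that every Artinian complete intersection generated in degree one has the strong Lefschetz property in characteristic zero; see \cite{BMMN} for recent work on the weak form. Theorem \ref{thm:main} confirms this for all coinvariant rings of reflection groups, but we have not proved the general conjecture. Our argument also depends on the classification, and a uniform proof of Theorem \ref{thm:main} remains to be found.

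\end{document}
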